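# Maximal probability backflow for the free Dirac equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a free Dirac particle of positive energy and positive momentum, the largest probability $\Delta$ that can flow against the momentum in a time $T$ depends only on $\epsilon=(4\hbar/mc^2T)^{1/2}$. We identify $\Delta(\epsilon)$ with the error in a bounded analytic approximation problem, and show that it decreases strictly from the Bracken–Melloy constant $c_{\rm BM}$ to zero. This proves the monotonicity suggested by Melloy and Bracken in 1998. By Riemann–Hilbert and Wiener–Hopf methods, we find the asymptotics of $\Delta(\epsilon)$ at both ends, and the tail of the optimal state with connection formulas. In three dimensions, the sharp bound is exactly $c_{\rm BM}$, both for Dirac particles of any mass and for the energy of positive-frequency electromagnetic waves.

## 1. Introduction and statement of results

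We are concerned with the free Dirac equation, in units $\hbar=c=1$,
$$
i\partial_t\psi=-i\sigma_1\partial_x\psi+m\sigma_3\psi,\qquad m>0, \tag{1.1}
$$
where $\sigma_j$ are the Pauli matrices. Its normalized solutions of positive energy and positive momentum are
$$
\psi(x,t)=\frac1{\sqrt{2\pi}}\int_0^\infty a(p)\begin{pmatrix}\cos(\vartheta/2)\\ \sin(\vartheta/2)\end{pmatrix}e^{i(px-Et)}\,dp,\qquad \|a\|_{L^2}=1, \tag{1.2}
$$
with $E=\sqrt{p^2+m^2}$ and $\vartheta=\arctan(p/m)$. Every plane wave in (1.2) moves to the right, yet the probability $P(t)=\int_{-\infty}^0|\psi|^2dx$ can increase. The *maximal backflow* in time $T$ is
$$
\Delta=\sup_a\,\big\{P(T/2)-P(-T/2)\big\}. \tag{1.3}
$$

For the Schrödinger equation, Bracken and Melloy [5] found that this supremum is a pure number $c_{\rm BM}$, independent of $m$ and $T$. It was computed numerically in [7, 15], and the estimate $c_{\rm BM}\approx0.0384506$ is given in [8].

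The Dirac case was taken up by Melloy and Bracken [13]. They showed that $\Delta=\Delta(\epsilon)$ depends only on $\epsilon=2/\sqrt{mT}$, and reduced (1.3) to a spectral problem for an integral operator. We use the variables
$$
1+\epsilon u=\frac{E+p}{m},\qquad f(u)=a(p)\sqrt{\frac{dp}{du}}. \tag{1.4}
$$
Then $\Delta(\epsilon)$ is the top of the spectrum of the operator $B_\epsilon$ on $L^2(0,\infty)$ with kernel
$$
B_\epsilon(u,v)=-\frac{\sin\big(\phi_\epsilon(u)-\phi_\epsilon(v)\big)}{\pi(u-v)},\qquad \phi_\epsilon(u)=\frac{u^2}{1+\epsilon u}; \tag{1.5}
$$
see Section 2.1. The operator $B_0$ is that of [5], so we put $\Delta(0)=c_{\rm BM}$. The computations in [13] led its authors to suggest the following.

**Conjecture (Melloy–Bracken [13]).** *The maximal backflow $\Delta(\epsilon)$ decreases monotonically as $\epsilon$ increases from $0$.*

Further evidence was given by Ashfaque, Lynch and Strange [1]. They fitted their numerical values for $\epsilon\le2.5$ by
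$$
\Delta(\epsilon)\approx c_{\rm BM}\exp\Big[-\tfrac49\,\epsilon\,(1-4\alpha\epsilon)\Big] \tag{1.6}
$$
with a small constant $\alpha$. As far as we know, even the inequality $\Delta(\epsilon)\le c_{\rm BM}$ has not been proved, and the behavior of $\Delta$ at either end has not been determined.

Our first result characterizes $\Delta(\epsilon)$ and settles the conjecture. We write $H^p$ for the Hardy spaces of the upper half-plane.

**Theorem 1.1.** *For every $\epsilon\ge0$, $\Delta(\epsilon)$ is the least $\Lambda>0$ for which some $h\in H^\infty$ satisfies*
$$
\|h\|_\infty\le1+\Lambda,\qquad \big|h(u)-e^{2i\phi_\epsilon(u)}\big|\le\Lambda\quad\text{for a.e. }u>0. \tag{1.7}
$$
*The function $\Delta$ is positive, $C^\infty$ and strictly decreasing on $[0,\infty)$, and real analytic on $(0,\infty)$. In particular, $\Delta(\epsilon)<c_{\rm BM}$ for all $\epsilon>0$.*

The next result describes the optimal state.

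**Theorem 1.2.** *For every $\epsilon\ge0$, $\Delta=\Delta(\epsilon)$ is a simple isolated eigenvalue of $B_\epsilon$. Its real normalized eigenfunction $f_\epsilon$ is analytic on $[0,\infty)$, has $f_\epsilon(0)\ne0$, and satisfies*
$$
f_\epsilon(u)=\frac{C_\epsilon}{u}\cos\big(\phi_\epsilon(u)+\nu\ln u+\chi_\epsilon\big)+O(u^{-2}),\qquad u\to+\infty, \tag{1.8}
$$
*with $C_\epsilon>0$ and $\chi_\epsilon\in\mathbb R$. The connection formulas are*
$$
\nu=\frac1{2\pi}\ln\Big(1+\frac1\Delta\Big),\qquad 
C_\epsilon^2=\frac{2\Delta f_\epsilon(0)^2+\epsilon^2\Delta'(\epsilon)}{4\pi\Delta(1+\Delta)}. \tag{1.9}
$$

Thus the supremum (1.3) is attained by exactly one state, up to a phase. By (1.8), that state has infinite mean energy. The endpoint $\epsilon=0$ is included because $f_0$ enters the first relativistic correction.

**Theorem 1.3.** *As $\epsilon\to0$,*
$$
\Delta(\epsilon)=c_{\rm BM}\Big[1-\frac{f_0(0)^2}{8\pi}\ln\Big(1+\frac1{c_{\rm BM}}\Big)\,\epsilon+O(\epsilon^2)\Big]. \tag{1.10}
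$$
*Moreover, $\Delta(\epsilon)\le1/(\pi\epsilon^2)$ for all $\epsilon>0$, and as $\epsilon\to\infty$,*
$$
\Delta(\epsilon)=\frac1{\pi\epsilon^2}-\frac{8\ln^3\epsilon}{\pi^2\epsilon^4}\Big[1+O\Big(\frac{\ln\ln\epsilon}{\ln\epsilon}\Big)\Big]. \tag{1.11}
$$

**Remark 1.4.** Since $f_0(0)\neq0$, the first relativistic correction is of order $1/c$ rather than $1/c^2$. This accounts for the linear term in the fit (1.6). By (1.11), however, that fit cannot be exact for any value of $\alpha$.

From Theorem 1.1 we also obtain the sharp bound in three dimensions.

**Corollary 1.5.** *Fix $T>0$ and consider either of the following situations.*

*(a) $\psi$ is a normalized positive-energy solution of the free Dirac equation in $\mathbb R^3$, with a given mass $m\ge0$ and momenta in the half-space $p_1>0$. Here $P(t)=\int_{x_1<0}|\psi|^2d\mathbf x$.*

*(b) $(\mathbf E,\mathbf B)$ is a nonzero complex finite-energy solution of the vacuum Maxwell equations, composed of plane waves $e^{i(\mathbf p\cdot\mathbf x-|\mathbf p|t)}$ with $p_1>0$. Here $P(t)$ is the fraction of $\int(|\mathbf E|^2+|\mathbf B|^2)\,d\mathbf x$ lying in $x_1<0$.*

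*Then $P(T/2)-P(-T/2)<c_{\rm BM}$, and in both cases the constant is best possible.*

Examples of backflow for these equations are given in [3, 4]. Part (b) says that the backflow of a forward-propagating light pulse through a plane is less than about $3.845\%$ of its phase-averaged energy. For a real field of definite helicity, this density is proportional to the instantaneous energy density. We do not treat the instantaneous energy of real fields of mixed helicity.

Section 2 transfers the problem to $H^2$ and derives a Riemann–Hilbert (RH) problem for the eigenfunctions. That problem is analyzed in Section 3, and the results above are proved in Section 4. A Wiener–Hopf estimate needed for (1.11) is given in the Appendix.

## 2. Riemann–Hilbert problem for the backflow operator

We write $\phi=\phi_\epsilon$ and extend functions on $(0,\infty)$ by zero. Let $\Gamma$ be the ray $\arg z=\pi/4$ and $\bar\Gamma$ its mirror image in the real axis. All rays are oriented away from $0$, with the $+$ side on the left. We use three standard facts; see [9, Chapters II and IV].

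- **(H1)** Every $F\in H^1$ factors as $F=G_1G_2$, with $G_j\in H^2$ and $|G_j|^2=|F|$ on $\mathbb R$.
- **(H2)** A function $h\in L^\infty(\mathbb R)$ lies in $H^\infty$ if and only if $\int_{\mathbb R}hF\,du=0$ for all $F\in H^1$.
- **(H3)** Restriction to $\Gamma$ is bounded from $H^2$ to $L^2(\Gamma)$.

### 2.1 The backflow operator

Let $a$ be continuous with compact support in $(0,\infty)$, and put $p=m\sinh\theta$. The spinor in (1.2) equals $(\cosh\theta)^{-1/2}(\cosh\frac\theta2,\sinh\frac\theta2)^{\mathsf T}$. We integrate $dP/dt=-(\psi^*\sigma_1\psi)(0,t)$ and use $E-E'=2m\sinh\frac{\theta+\theta'}2\sinh\frac{\theta-\theta'}2$. This gives
$$
P(T/2)-P(-T/2)=-\iint\frac{\sin\big(T(E-E')/2\big)}{2\pi\sqrt{EE'}\,\sinh\frac{\theta-\theta'}2}\;\overline{a(p)}\,a(p')\,dp\,dp'.
$$
Here $dp=E\,d\theta$, $1+\epsilon u=e^\theta$ and $T(E-m)/2=\phi(u)$. Hence the right-hand side is $\langle B_\epsilon f,f\rangle$.

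Let $\Pi$ be the orthogonal projection of $L^2(\mathbb R)$ onto $H^2$, whose kernel is $1/\big(2\pi i(v-u-i0)\big)$. As in the nonrelativistic case [15],
$$
\langle B_\epsilon f,f\rangle=\|\Pi e^{-i\phi}f\|^2-\|\Pi e^{i\phi}f\|^2. \tag{2.1}
$$
So $\|B_\epsilon\|\le1$, and the preceding identity extends to all $a\in L^2$. Since the kernel (1.5) is real and symmetric, it suffices to study real $f$.

### 2.2 Passage to the Hardy space

For $0\le\arg z\le\pi/3$ we have $\arg z\le\arg\phi(z)\le2\arg z$. Therefore $|e^{2i\phi}|\le1$ in this sector, and
$$
|e^{2i\phi(z)}|\le\exp\Big(-\frac{|z|^2}{1+\epsilon|z|}\Big),\qquad \frac\pi6\le\arg z\le\frac\pi3. \tag{2.2}
$$
Regard $H^2$ as a real Hilbert space, and let $A_\epsilon$ be the symmetric operator of the form
$$
Q_\epsilon(G)=\operatorname{Re}\int_0^\infty e^{2i\phi}G^2\,du-\int_{-\infty}^0|G|^2du. \tag{2.3}
$$
The first integral may be taken along $\Gamma$ instead. This follows from Cauchy's theorem for rational $G$, and then for all $G$ from (H3) and density.

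**Lemma 2.1.** *Let $\epsilon\ge0$.*

*(a) Apart from the point $-1$, the operators $A_\epsilon$ and $B_\epsilon$ have the same spectrum and the same eigenvalue multiplicities. If $f$ is a real normalized eigenfunction of $B_\epsilon$ with eigenvalue $\lambda>-1$, then $G=\Pi e^{-i\phi}f$ satisfies $A_\epsilon G=\lambda G$ and $\|G\|^2=(1+\lambda)/2$.*

*(b) $\Delta(\epsilon)$ is positive and is an isolated eigenvalue of finite multiplicity.*

*(c) In operator norm, $\epsilon\mapsto A_\epsilon$ is $C^\infty$ on $[0,\infty)$ and real analytic on $(0,\infty)$.*

*Proof.* (a) For real $f$, put $Rf=\sqrt2\,\Pi e^{-i\phi}f$. Complex conjugation interchanges $\Pi$ and $1-\Pi$, so (2.1) gives $R^*R=1+B_\epsilon$. The real adjoint is $R^*G=\sqrt2\operatorname{Re}(e^{i\phi}G)$ on $(0,\infty)$, and $\|R^*G\|^2=\|G\|^2+Q_\epsilon(G)$. Thus $RR^*=1+A_\epsilon$, and (a) follows.

(b) Suppose $B_\epsilon\le0$. Its kernel is continuous on $[0,\infty)^2$, and $B_\epsilon(0,0)=-\phi'(0)/\pi=0$. The Cauchy–Schwarz inequality then gives $B_\epsilon(0,v)\equiv0$, which is false. Hence $\Delta(\epsilon)>0$.

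Let $Q_*$ be the form (2.3) with $\phi(u)$ replaced by $u$. By (H2), $\int_{\mathbb R}e^{2iu}G^2du=0$, so $Q_*\le0$. Moreover,
$$
Q_\epsilon(G)-Q_*(G)=\operatorname{Re}\int_\Gamma\big(e^{2i\phi(z)}-e^{2iz}\big)G(z)^2dz.
$$
The bracket vanishes at both ends of $\Gamma$, so it is a uniform limit of functions supported on compact subarcs of the open ray. By (H3) and Montel's theorem, $Q_\epsilon-Q_*$ defines a compact operator. The essential spectrum of $A_\epsilon$ therefore lies in $(-\infty,0]$.

(c) By (2.2), each $\epsilon$-derivative of $e^{2i\phi}$ is bounded on $\Gamma$, locally uniformly in $\epsilon\ge0$. For complex $\epsilon$ with $|\arg\epsilon|<\pi/8$, the function $e^{2i\phi}$ on $\Gamma$ is holomorphic in $\epsilon$ and bounded by $1$. Both claims now follow from (H3). ∎

### 2.3 RH problem for the eigenfunctions

The kernel (1.5) is integrable in the sense of Its, Izergin, Korepin and Slavnov [11], and we use the homogeneous version of their RH problem. Let $f\ne0$ be real, with $B_\epsilon f=\lambda f$ and $\lambda>0$. Define
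$$
G(z)=\frac1{2\pi i}\int_0^\infty\frac{e^{-i\phi(v)}f(v)}{v-z}\,dv,
$$
and write $F^\#(z)=\overline{F(\bar z)}$ for any function $F$. The integral $\lambda^{-1}\int_0^\infty B_\epsilon(z,v)f(v)\,dv$ continues $f$ analytically to $\mathbb C\setminus\{z_0\}$, where $z_0=-1/\epsilon$. For $\epsilon=0$ the point $z_0$ is absent. The eigenvalue equation becomes
$$
\lambda f=e^{i\phi}G+e^{-i\phi}G^\#. \tag{2.4}
$$
Define $\nu>0$ by $e^{2\pi\nu}=1+1/\lambda$. By (2.4) and the Plemelj formulas, the row vector $Y=(G,G^\#)$ solves the following problem.

**RH problem for $Y(z)$**

1. $Y$ is analytic in $\mathbb C\setminus[0,\infty)$.
2. On $(0,\infty)$,
$$
Y_+=Y_-\begin{pmatrix}1+\frac1\lambda&-\frac{e^{2i\phi}}\lambda\\ \frac{e^{-2i\phi}}\lambda&1-\frac1\lambda\end{pmatrix}
=Y_-\begin{pmatrix}1&0\\ \frac{e^{-2i\phi}}{1+\lambda}&1\end{pmatrix}e^{2\pi\nu\sigma_3}\begin{pmatrix}1&-\frac{e^{2i\phi}}{1+\lambda}\\0&1\end{pmatrix}. \tag{2.5}
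$$
3. $|Y(z)|\le C\operatorname{dist}(z,[0,\infty))^{-1/2}$.
4. $G(z)+\frac1{2\pi i}e^{-i\phi(z)}f(z)\ln(-z)$ is analytic at $z=0$.

Condition 3 follows from the Cauchy–Schwarz inequality.

## 3. Steepest descent analysis

### 3.1 Deformation of the jump contour

Following Deift and Zhou [6], we move the oscillatory factors in (2.5) to rays on which they decay. Let $\delta(z)=(-z)^{i\nu}$, with the principal branch. The functions $\delta^{\pm1}$ are bounded, $\delta^\#=1/\delta$, and $\delta_\pm(u)=e^{\pm\pi\nu}u^{i\nu}$ for $u>0$. Define
$$
(g,g^\#)=Y\,S\,\delta^{-\sigma_3},\qquad
S(z)=\begin{cases}\begin{pmatrix}1&\frac{e^{2i\phi}}{1+\lambda}\\0&1\end{pmatrix},&0<\arg z<\frac\pi4,\\[3mm]
\begin{pmatrix}1&0\\ \frac{e^{-2i\phi}}{1+\lambda}&1\end{pmatrix},&-\frac\pi4<\arg z<0,\\[3mm]
I,&\text{elsewhere}.\end{cases} \tag{3.1}
$$
The second component is indeed the reflection of the first. By (2.5), $g$ has no jump on $(0,\infty)$. Its only jump is on $\bar\Gamma$, where
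$$
g_+-g_-=w,\qquad w=\frac{e^{-2i\phi}G^\#}{(1+\lambda)\delta}.
$$

**Lemma 3.1.** *As $z\to\infty$, there is an asymptotic expansion $g(z)\sim\sum_{j\ge1}g_jz^{-j}$. It is uniform in $\arg z$ and can be differentiated term by term.*

*Proof.* The function $w$ grows at most logarithmically at $0$. By (2.2), it is analytic and exponentially decaying in the sector $-\pi/3\le\arg z\le-\pi/6$. The difference
$$
g(z)-\frac1{2\pi i}\int_{\bar\Gamma}\frac{w(v)}{v-z}\,dv
$$
is analytic in $\mathbb C\setminus\{0\}$ and bounded by $C\operatorname{dist}(z,[0,\infty)\cup\bar\Gamma)^{-1/2}$. Averaging over the disc of radius $|z|/2$ about $z$ improves this bound to $C'|z|^{-1/2}$. The singularity at $0$ is therefore removable, and the difference vanishes by Liouville's theorem. We now expand the Cauchy kernel, rotating $\bar\Gamma$ within the sector when $z$ is close to it. ∎

### 3.2 The Wronskian

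Put $y_1=e^{i\phi}G$ and $y_2=e^{-i\phi}G^\#$, and let
$$
W=\frac{y_1'y_2-y_1y_2'}{2i},\qquad b=\frac{\lambda f(0)^2}{4\pi}.
$$
In each sector, the pair $(e^{i\phi}\delta g,\;e^{-i\phi}\delta^{-1}g^\#)$ is obtained from $(y_1,y_2)$ by a constant matrix of determinant one. Hence
$$
W=\phi'gg^\#+V,\qquad \phi'(z)=\frac{z(2+\epsilon z)}{(1+\epsilon z)^2}, \tag{3.2}
$$
where, by Lemma 3.1,
$$
V=\frac\nu z\,gg^\#+\frac{g'g^\#-g\,(g^\#)'}{2i}=\frac{\nu|g_1|^2}{z^3}+O(z^{-4}),\qquad z\to\infty. \tag{3.3}
$$
Both $gg^\#$ and $V$ are analytic at $z_0$.

**Lemma 3.2.** *We have*
$$
W(z)=\frac{b+\epsilon|g_1|^2z}{z(1+\epsilon z)^2},\qquad 0<|g_1|^2\le b. \tag{3.4}
$$
*If $\epsilon=0$, then $b=2|g_1|^2$.*

*Proof.* By (2.4), $W=\frac\lambda{2i}(y_1'f-y_1f')$. The jump of $y_1$ across $(0,\infty)$ is $f$, so $W$ has no jump there. By condition 4, $W-b/z$ is analytic at $0$. By (3.2), the only other possible singularity is a pole of order at most two at $z_0$.

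If $\epsilon=0$, then $W=2|g_1|^2/z+O(z^{-2})$ at infinity. Hence $W=b/z$ and $b=2|g_1|^2$.

If $\epsilon>0$, then $W=|g_1|^2/(\epsilon z^2)+O(z^{-3})$, which gives the formula for $W$. Comparing its double pole at $z_0$ with (3.2), we find
$$
b-|g_1|^2=\epsilon^{-2}|G(z_0)|^2\ge0.
$$

Finally, suppose $g_1=0$. For $\epsilon=0$ this gives $W\equiv0$ at once. For $\epsilon>0$, (3.2) and (3.3) give $W=O(z^{-4})$, so again $W\equiv0$. Then $y_1$ is a constant multiple of $f$ and has no jump. This forces $f=0$, a contradiction. ∎

In particular, no real eigenfunction with $\lambda>0$ vanishes at $0$. Two independent eigenfunctions would have a combination that does, so **every positive eigenvalue of $B_\epsilon$ is simple**.

A simple isolated eigenvalue, together with its Riesz projection, is as regular in a parameter as the operator is in norm [12]. By Lemma 2.1, $\Delta$ is therefore $C^\infty$ on $[0,\infty)$ and real analytic on $(0,\infty)$.

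### 3.3 A differential identity

From now on, $\lambda=\Delta(\epsilon)$ and $f=f_\epsilon$ is normalized.

**Lemma 3.3.** *We have*
$$
\epsilon^2\Delta'(\epsilon)=8\pi\big(2|g_1|^2-b\big)\quad(\epsilon\ge0),\qquad \Delta'(0)=-\pi\nu b\,\big|_{\epsilon=0}. \tag{3.5}
$$

*Proof.* Note that
$$
\dot\phi:=\partial_\epsilon\phi=\xi\phi',\qquad \xi(z)=-\frac{z^2}{2+\epsilon z}.
$$
First-order perturbation theory and Lemma 2.1(a) give
$$
\Delta'(\epsilon)=\frac{(\partial_\epsilon Q_\epsilon)(G)}{\|G\|^2}=-4\operatorname{Im}J,\qquad J=\frac1{1+\lambda}\int_\Gamma\dot\phi\,e^{2i\phi}G^2dz.
$$
By (3.1), the jump of $gg^\#$ is $-e^{2i\phi}G^2/(1+\lambda)$ on $\Gamma$ and $e^{-2i\phi}(G^\#)^2/(1+\lambda)$ on $\bar\Gamma$. Thus the jump of $\dot\phi\,gg^\#$ has total integral $-2i\operatorname{Im}J$. The residue theorem in a large disc slit along these rays yields
$$
\Delta'(\epsilon)=4\pi\Big[\operatorname*{Res}_{z=z_0}\dot\phi\,gg^\#-\lim_{r\to\infty}\frac1{2\pi i}\oint_{|z|=r}\dot\phi\,gg^\#dz\Big]. \tag{3.6}
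$$
By (3.2), $\dot\phi\,gg^\#=\xi W-\xi V$.

Let $\epsilon>0$. The term $\xi V$ is analytic at $z_0$ and is $O(z^{-2})$ at infinity, so it does not contribute to (3.6). The rational function $\xi W$ has poles only at $z_0$ and $-2/\epsilon$. Therefore
$$
\Delta'(\epsilon)=-4\pi\operatorname*{Res}_{z=-2/\epsilon}\xi W=\frac{16\pi}{\epsilon^3}W(-2/\epsilon)=\frac{8\pi}{\epsilon^2}\big(2|g_1|^2-b\big).
$$

Let $\epsilon=0$. The first identity in (3.5) is contained in Lemma 3.2. In (3.6), the residue is absent, $\xi W$ is a polynomial, and $-\xi V=\nu|g_1|^2/(2z)+O(z^{-2})$. Hence $\Delta'(0)=-2\pi\nu|g_1|^2=-\pi\nu b$. ∎

## 4. Proof of the main results

### 4.1 Proof of Theorem 1.2

Simplicity, analyticity and $f_\epsilon(0)\ne0$ have been established above. On $(0,\infty)$ we have $G^\#_+=\overline{G_-}$ and $G_-=G_+-e^{-i\phi}f$. So (2.4) and (3.1) give
$$
(1+\lambda)f(u)=2\operatorname{Re}\big(e^{i\phi}G_+\big)=2e^{\pi\nu}\operatorname{Re}\big(e^{i\phi(u)}u^{i\nu}g(u)\big).
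$$
By Lemma 3.1, (1.8) holds with $\chi_\epsilon=\arg g_1$ and
$$
C_\epsilon=\frac{2|g_1|}{\sqrt{\lambda(1+\lambda)}}>0 .
$$
Eliminating $|g_1|^2$ by means of (3.5), we obtain (1.9). ∎

### 4.2 Proof of Theorem 1.3

Formula (1.10) is Taylor's formula, with $\Delta'(0)$ taken from (3.5).

For the remaining claims, put $\tau=\epsilon^{-2}$, $x=\epsilon u$ and $y=\epsilon v$. Then $\phi(u)-\phi(v)=\alpha_1-\alpha_2$, where
$$
\alpha_1=\tau(x-y),\qquad \alpha_2=\frac\tau{1+y}-\frac\tau{1+x}.
$$
We use the identity
$$
\sin(\alpha_1-\alpha_2)=e^{-i(\alpha_1+\alpha_2)}\big(e^{i\alpha_1}\sin\alpha_1-e^{i\alpha_2}\sin\alpha_2\big).
$$
The prefactor is removed by conjugation with a unimodular function. Hence $B_\epsilon$ is unitarily equivalent to $K_2-K_1$ on $L^2(0,\infty)$, where
$$
K_1(x,y)=\frac1{2\pi}\int_0^{2\tau}e^{ik(x-y)}dk,\qquad 
K_2(x,y)=\frac1{2\pi}\int_0^{2\tau}e_k(x)\overline{e_k(y)}\,dk,\qquad e_k(x)=\frac{e^{-ik/(1+x)}}{1+x}. \tag{4.1}
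$$
Since $K_1\ge0$ and $\|e_k\|=1$, we get $\Delta(\epsilon)\le\tau/\pi$.

Since $\|e_k-e_0\|\le k$, we also have $\Delta(\epsilon)=\mu+O(\tau^2)$, where $\mu$ is the top of the spectrum of $\frac\tau\pi\langle\cdot,e_0\rangle e_0-K_1$. For $s>0$, the inequality $\mu\le s$ is equivalent to $\frac\tau\pi\langle(s+K_1)^{-1}e_0,e_0\rangle\le1$. That is,
$$
\mu\le s\iff s\ge\frac\tau\pi\big(1-X(s)\big),\qquad X(s)=\big\langle K_1(s+K_1)^{-1}e_0,e_0\big\rangle. \tag{4.2}
$$
Let $L=\ln(1/\tau)=2\ln\epsilon$. We apply (4.2) and Lemma A.1 at the two points
$$
s_\pm=\frac\tau\pi-\frac{\tau^2L^3}{\pi^2}\Big(1\mp C\,\frac{\ln L}L\Big),
$$
with $C$ a large constant. This gives $s_-<\mu\le s_+$ for small $\tau$, and (1.11) follows. ∎

### 4.3 Proof of Theorem 1.1

We first prove (1.7) by the duality argument of Nehari [14] and Helson–Szegő [10]. Constrained approximation problems of this type are studied in [2].

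Fix $\Lambda>0$. Let $\rho=\Lambda$ on $(0,\infty)$ and $\rho=1+\Lambda$ on $(-\infty,0)$. By Lemma 2.1(a), $\Delta(\epsilon)\le\Lambda$ if and only if
$$
\operatorname{Re}\int_0^\infty e^{2i\phi}F\,du\le\int_{\mathbb R}\rho\,|F|\,du \tag{4.3}
$$
for every square $F=G^2$ with $G\in H^2$. By (H1), an arbitrary $F\in H^1$ can be written as
$$
F=\Big(\frac{G_1+G_2}2\Big)^2+\Big(\frac{i(G_1-G_2)}2\Big)^2,
$$
and the moduli of the two squares add up to $|F|$ on $\mathbb R$. So $\Delta(\epsilon)\le\Lambda$ if and only if (4.3) holds on all of $H^1$.

By the Hahn–Banach theorem in $L^1(\rho\,du)$, this is equivalent to the existence of a function $r$ with $|r|\le\rho$ and
$$
\int_0^\infty e^{2i\phi}F\,du=\int_{\mathbb R}rF\,du\qquad\text{for all }F\in H^1.
$$
By (H2), the last condition says that $h=\mathbf 1_{(0,\infty)}e^{2i\phi}-r$ belongs to $H^\infty$. The bound $|r|\le\rho$ is then exactly (1.7).

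Next, let $0\le\epsilon_1<\epsilon_2$ and $\ell=\frac12\sqrt{\epsilon_2^2-\epsilon_1^2}$. Define $\omega$ by
$$
\frac1{\omega(z)}+\frac{\epsilon_1}2=\sqrt{\Big(\frac1z+\frac{\epsilon_2}2\Big)^2-\ell^2},
$$
where $\sqrt{\zeta^2-\ell^2}$ is analytic off $[-\ell,\ell]$ and asymptotic to $\zeta$ at infinity. This branch preserves the lower half-plane, so $\omega$ maps the upper half-plane into itself. Also, $\omega$ is analytic near $(0,\infty)$ and maps this ray onto itself with $\omega'>0$. Since
$$
\frac1{\phi_\epsilon(z)}=\Big(\frac1z+\frac\epsilon2\Big)^2-\frac{\epsilon^2}4,
$$
we have
$$
\phi_{\epsilon_2}=\phi_{\epsilon_1}\circ\omega .
$$
On $(0,\infty)$, the map $\omega$ preserves null sets and nontangential approach. Hence, if $h$ satisfies (1.7) for $\epsilon_1$, then $h\circ\omega$ satisfies (1.7) for $\epsilon_2$ with the same $\Lambda$. It follows that $\Delta(\epsilon_2)\le\Delta(\epsilon_1)$.

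Positivity and regularity were proved in Lemma 2.1 and Section 3.2. By Theorem 1.3, $\Delta(\epsilon)\to0$ as $\epsilon\to\infty$. Being positive and analytic on $(0,\infty)$, $\Delta$ is therefore constant on no interval, and the monotonicity is strict. ∎

### 4.4 Proof of Corollary 1.5

Write $\mathbf p=(p,\mathbf q)$ and take the Fourier transform in $(x_2,x_3)$. Then $P(t)$ is an integral over $\mathbf q$ of one-dimensional quantities.

(a) For fixed $\mathbf q\ne0$, the Dirac Hamiltonian has the form $p\,\Sigma+M\,\Sigma'$. Here $M=\sqrt{m^2+|\mathbf q|^2}$, and $\Sigma,\Sigma'$ are anticommuting Hermitian involutions of $\mathbb C^4$. Such a pair is unitarily equivalent to two copies of $(\sigma_1,\sigma_3)$, by a matrix measurable in $\mathbf q$. Each fibre therefore consists of two solutions of the form (1.2) with mass $M$. If $n(\mathbf q)$ is the probability density of $\mathbf q$, Theorem 1.1 gives
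$$
P(T/2)-P(-T/2)\le\int\Delta\big(2/\sqrt{MT}\big)\,n(\mathbf q)\,d\mathbf q<c_{\rm BM}. \tag{4.4}
$$

For sharpness, choose a normalized $f\in C_c(0,\infty)$ with $\langle B_0f,f\rangle$ close to $c_{\rm BM}$. Use this $f$ in every fibre through (1.4), and let the support of $n$ move to infinity. Then $\epsilon\to0$ uniformly on that support, and $\langle B_\epsilon f,f\rangle\to\langle B_0f,f\rangle$ by (1.5).

(b) The Riemann–Silberstein vectors $\mathbf F_\pm=(\mathbf E\pm i\mathbf B)/\sqrt2$ satisfy $|\mathbf E|^2+|\mathbf B|^2=|\mathbf F_+|^2+|\mathbf F_-|^2$. Their Fourier amplitudes are $a_\pm(\mathbf p)\,\mathbf e_\pm(\mathbf p)$, with arbitrary scalar functions $a_\pm$ and
$$
\mathbf e_\pm=\frac1{\sqrt2}\Big(\mathbf n\pm i\,\frac{\mathbf p}{|\mathbf p|}\times\mathbf n\Big).
$$
Here $\mathbf n$ is a unit vector orthogonal to $(1,0,0)$ and $(0,\mathbf q)$. With $\tan\vartheta=p/|\mathbf q|$,
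$$
\overline{\mathbf e_\pm(p,\mathbf q)}\cdot\mathbf e_\pm(p',\mathbf q)=\cos^2\frac{\vartheta-\vartheta'}2=\cos\frac{\vartheta-\vartheta'}2\Big(\cos\frac\vartheta2\cos\frac{\vartheta'}2+\sin\frac\vartheta2\sin\frac{\vartheta'}2\Big).
$$
The first factor on the right is the inner product of the spinors in (1.2). In each fibre, $|\mathbf F_\pm|^2$ is thus a sum of two Dirac densities of mass $M=|\mathbf q|$, with amplitudes $a_\pm\cos(\vartheta/2)$ and $a_\pm\sin(\vartheta/2)$. So (4.4) holds again.

For sharpness, take $a_-=0$ and choose $a_+$ as in part (a). On its support $\vartheta=O(\epsilon)$. In the variables (1.4), the two amplitudes therefore tend to $f$ and $0$, and the backflow tends to $\langle B_0f,f\rangle$. ∎

## Appendix A. A Wiener–Hopf model

**Lemma A.1.** *Let $X$ be given by (4.1)–(4.2), and let $L=\ln(1/\tau)$. As $\tau\to0$, uniformly for $\frac\tau{2\pi}\le s\le\frac\tau\pi$,*
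$$
X(s)=\frac{\tau L^3}\pi\Big[1+O\Big(\frac{\ln L}L\Big)\Big].
$$

*Proof.* Define $\eta$ by $e^{2\pi\eta}=1+1/s$, so that $2\pi\eta=L+O(1)$. Write $\hat h(k)=\int_0^\infty e^{-ikx}h(x)\,dx$, and let
$$
d(k)=(1-2\tau/k)^{-i\eta},\qquad \operatorname{Im}k<0,
$$
with the principal branch. The functions $d^{\pm1}$ are bounded and analytic, and $|d|^{-2}=1+s^{-1}\mathbf 1_{(0,2\tau)}$ on $\mathbb R$. Hence $\widehat{Dh}=d\,\hat h$ defines an invertible operator on $L^2(0,\infty)$, and
$$
\langle(s+K_1)h,h\rangle=s\|D^{-1}h\|^2.
$$
It follows that
$$
Z:=K_1(s+K_1)^{-1}=1-DD^*,\qquad 0\le Z\le1.
$$

At infinity, $1-d(k)=2\eta\tau/(1+ik)+O(k^{-2})$. So $1-d=\hat\kappa$, where $\kappa\in L^2(0,\infty)$ is continuous on $[0,\infty)$ and $\kappa(0)=2\eta\tau$. Let $N$ be the Volterra convolution with $\kappa$. Then $Z=N+N^*-NN^*$ has a continuous kernel, and
$$
Z(x,0)=\kappa(x),\qquad Z(x,x)=\kappa(0)-\int_0^x|\kappa|^2\le2\eta\tau.
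$$
Positivity of $Z$ gives $|Z(x,y)|\le2\eta\tau$. Splitting $e_0$ at $x=1/\tau$, we obtain
$$
\sqrt{X(s)}\le\sqrt{2\eta\tau}\,\ln(1+1/\tau)+\sqrt\tau. \tag{A.1}
$$

For the lower bound, apply the Cauchy–Schwarz inequality for $Z$ to $e_0$ and an approximate identity at $0$. This gives
$$
2\eta\tau\,X(s)\ge\Big|\int_0^\infty\frac{\kappa(x)}{1+x}\,dx\Big|^2=\Big|\int_0^\infty e^{-t}\big(1-d(-it)\big)\,dt\Big|^2. \tag{A.2}
$$
We have $|1-d(-it)|\le2$ for all $t>0$, and
$$
1-d(-it)=\frac{2\eta\tau}t+O\Big(\frac{\eta^2\tau^2}{t^2}\Big),\qquad t\ge4\eta\tau.
$$
The last integral in (A.2) is therefore $2\eta\tau\,\big(L-\ln\eta+O(1)\big)$. Together with (A.1), this shows that $X(s)=2\eta\tau\,\big(L+O(\ln L)\big)^2$, which proves the lemma. ∎
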